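\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{Claim}[thm]{Claim}
\newtheorem{Not}[thm]{Notation}
\newcommand{\rk}{{\sf rank}}

\begin{document}

\title{Edge Colouring Graphs whose Blossoms\\ have at most Three Ears}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it blossom} of a graph $G$ is a set of vertices that induces a $2$-connected factor-critical subgraph. Every such subgraph can be built from an odd cycle by adding odd ears, and $\beta(G)$ denotes the largest number of ears in a blossom, the initial cycle included. Benchetrit [Mathematical Programming 164 (2017), 245--262] showed that, if $\beta(G)\le 1$, then the matching polytope of $G$ has the integer decomposition property. This means that, however the edges of $G$ are replicated, the chromatic index equals the fractional chromatic index rounded up.

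\smallskip
The property fails for the Petersen graph with one vertex deleted, which has $\beta=4$. Benchetrit and Seb\H{o} conjectured that it holds whenever $\beta\le 3$. They also asked whether $\beta$ can be computed in polynomial time.

\smallskip
We prove their conjecture. Along the way we show that, for an arbitrary graph $G$, it suffices to verify the property for at most $\beta(G)+1$ colours. We also answer their question by showing that computing $\beta$ is NP-hard.
\end{abstract}

\tableofcontents

\section{Edge Colourings and the Matching Polytope}

Our graphs are finite and have no loops, but they may have parallel edges. A {\it $k$-colouring} of a graph $G$ is a partition of its edge set into $k$ (possibly empty) matchings. The least $k$ for which there is one is the {\it chromatic index} $\chi'(G)$. For $S\subseteq V(G)$, we write $e(S)$ for the number of edges with both ends in $S$, and $\partial(S)$ for the set of edges with exactly one end in $S$.

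\smallskip
This section sets out the background that we need and states our results.

\subsection{Obstructions}

Let $k$ be a positive integer. We say that $G$ is {\it $k$-feasible} if every vertex has degree at most $k$ and
\[
e(S)\le k\,\frac{|S|-1}{2}\qquad\text{for every set $S\subseteq V(G)$ of odd size.}
\]
A matching has at most $(|S|-1)/2$ edges inside an odd set $S$, so every $k$-colourable graph is $k$-feasible. By Edmonds' description of the matching polytope \cite{edm65}, $G$ is $k$-feasible precisely when its fractional chromatic index $\chi'_f(G)$ is at most $k$.

\smallskip
A {\it $k$-obstruction} is a $k$-feasible graph that is not $k$-colourable. An {\it obstruction} is a graph that is a $k$-obstruction for some $k$; in other words, it is a graph with $\chi'>\lceil\chi'_f\rceil$. A $2$-feasible graph is a disjoint union of paths and even cycles, so $k$-obstructions exist only for $k\ge 3$.

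\smallskip
For example, let $P^*$ be obtained from the Petersen graph by deleting a vertex. It is $3$-feasible, because the Petersen graph is cubic and $3$-edge-connected. It has nine vertices and twelve edges. Hence, in a $3$-colouring of $P^*$, each colour would miss exactly one vertex, and the colouring would extend to the Petersen graph. Thus $P^*$ is a $3$-obstruction.

\smallskip
The {\it matching polytope} $\mathcal M(G)$ is the convex hull of the incidence vectors of the matchings of $G$. It has the {\it integer decomposition property} if, for each positive integer $k$, every integral vector in $k\mathcal M(G)$ is a sum of $k$ incidence vectors of matchings. Given a nonnegative integral vector $c$, let $G_c$ be obtained by replacing each edge $f$ of $G$ with $c(f)$ parallel edges. Then $c\in k\mathcal M(G)$ if and only if $G_c$ is $k$-feasible. So $\mathcal M(G)$ has the integer decomposition property if and only if none of the graphs $G_c$ is an obstruction.

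\subsection{Blossoms and ears}

A graph $H$ is {\it factor-critical} if $H-v$ has a perfect matching for every vertex $v$. A {\it blossom} of $G$ is a set $S$ of three or more vertices such that $G[S]$ is $2$-connected and factor-critical. Pulleyblank and Edmonds \cite{pued74} proved that the only odd sets needed to describe $\mathcal M(G)$ are the blossoms. We use their theorem in the following form.

\begin{thm}
{\sc [The Pulleyblank--Edmonds Theorem]}
\label{thm:PE}
If $G$ has maximum degree at most $k$ and is not $k$-feasible, then it has a blossom $S$ with $e(S)>k(|S|-1)/2$.
\end{thm}

The {\it rank} of a blossom $S$ is $\rk(S):=m-|S|+1$, where $m$ is the number of pairs of adjacent vertices in $S$. Following Benchetrit and Seb\H{o} \cite{bese15}, we let $\beta(G)$ denote the largest rank of a blossom of $G$, with $\beta(G):=0$ if there is no blossom. Since we count adjacent pairs rather than edges, $\beta(G)$ depends only on the underlying simple graph. It does not increase on passing to a subgraph. In particular, $\beta(G_c)\le\beta(G)$ for every $c$.

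\smallskip
An {\it ear} of a subgraph $H$ is a path that has its two distinct ends in $H$, but no other vertex and no edge in $H$. It is {\it odd} if it has an odd number of edges. Adding an odd ear to a $2$-connected factor-critical graph preserves both properties, and this gives the following.

\begin{prop}
\label{prop:ears}
Let $H$ be a subgraph of a simple graph $G$. If $H$ is obtained from an odd cycle by successively adding $j-1$ odd ears, then $\beta(G)\ge j$. \qed
\end{prop}

Conversely, by a theorem of Lov\'asz (see \cite{lopl86}), every $2$-connected factor-critical graph arises in this way. The rank of a blossom in a simple graph is therefore its number of ears, with the initial cycle counted as one.

\subsection{Graphs whose blossoms have few ears}

Several classes of graphs are known to contain no obstruction. K\H{o}nig's Theorem says that the bipartite graphs form such a class. Eggan and Plantholt \cite{egpl86} extended this to graphs that can be made bipartite by deleting one vertex. Seymour \cite{seym90} proved the same for series-parallel graphs, and Marcotte \cite{marc01} for graphs with neither $K_{3,3}$ nor $K_5$ minus an edge as a minor.

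\smallskip
The graphs with $\beta=0$ are precisely the bipartite graphs, so it is natural to ask how far K\H{o}nig's Theorem extends as $\beta$ grows. The first step was taken by Benchetrit \cite{benc17} in his work on h-perfect line graphs; see \cite{bese15} for the formulation in terms of $\beta$.

\begin{thm}
\label{thm:benchetrit}
If $\beta(G)\le 1$ then $\mathcal M(G)$ has the integer decomposition property.
\end{thm}

On the other hand, the obstruction $P^*$ is $2$-connected and factor-critical, and $\beta(P^*)=4$. Benchetrit and Seb\H{o} \cite{bese15} proposed that there is no obstruction with a smaller value.

\begin{cnj}
\label{cnj:BS}
If $\beta(G)\le 3$ then $\mathcal M(G)$ has the integer decomposition property.
\end{cnj}

Every graph is a minor of a bipartite graph, so the class in this conjecture excludes no minor. Our main theorem, applied to the graphs $G_c$, proves Conjecture~\ref{cnj:BS}.

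\begin{thm}
{\sc [The Three Ear Theorem]}
\label{thm:main}
Every graph $G$ with $\beta(G)\le 3$ satisfies $\chi'(G)=\lceil\chi'_f(G)\rceil$.
\end{thm}

The graph $P^*$ shows that the number three cannot be increased. The first part of our argument applies to every value of $\beta$, and it yields a bound on the number of colours that have to be considered.

\begin{thm}
{\sc [The Few Colours Theorem]}
\label{thm:few}
Every obstruction $G$ has a subgraph that is a $k$-obstruction for some $k\le\beta(G)+1$.
\end{thm}

Up to isolated vertices, a subgraph of $G_c$ is again of the form $G_{c'}$. We thus have the following consequence.

\begin{cor}
The polytope $\mathcal M(G)$ has the integer decomposition property if and only if, for $3\le k\le\beta(G)+1$, every integral vector in $k\mathcal M(G)$ is a sum of $k$ incidence vectors of matchings. \qed
\end{cor}

When $\beta(G)\le1$ the condition is vacuous, and we recover Theorem~\ref{thm:benchetrit}.

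\smallskip
Benchetrit and Seb\H{o} showed that, for each fixed $t$, one can decide in polynomial time whether $\beta(G)\ge t$. They asked whether $\beta$ itself can be determined in polynomial time \cite[Question~3.3]{bese15}. The answer is negative unless ${\rm P}={\rm NP}$.

\begin{thm}
\label{thm:hard}
Given a simple graph $G$ and an integer $t$, it is NP-complete to decide whether $\beta(G)\ge t$. This remains so if $G$ has an edge whose deletion leaves a bipartite graph.
\end{thm}

Theorems~\ref{thm:few}, \ref{thm:main} and \ref{thm:hard} are proved in Sections~\ref{sec:minimal}, \ref{sec:three} and \ref{sec:hard}, respectively. We use three standard devices of the subject: interchanging two colours on a chain, deleting a matching in order to apply induction, and shrinking an odd set whose inequality is tight. See Seymour \cite{seym79,seym90} and the book of Stiebitz, Scheide, Toft and Favrholdt \cite{sstf12}. Our approach is to delete each colour class of one fixed colouring in turn, and to compare the blossoms that these deletions produce.

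\section{Minimal Obstructions}
\label{sec:minimal}

An obstruction is {\it minimal} if none of its proper subgraphs is an obstruction, for any number of colours. Every obstruction contains a minimal one. Subgraphs of $k$-feasible graphs are $k$-feasible, so every proper subgraph of a minimal $k$-obstruction is $k$-colourable.

\smallskip
Given a colouring, a vertex {\it misses} a colour if it is incident with no edge of that colour. An {\it $(i,j)$-chain} is a component of the subgraph formed by the edges of colours $i$ and $j$. It is a path or an even cycle, and interchanging the two colours on it gives another colouring.

\begin{prop}
\label{prop:basic}
A minimal $k$-obstruction $G$ is connected, has no cut edge, and has a vertex of degree less than $k$.
\end{prop}
\begin{proof}
If $G$ were disconnected, we could colour its components separately. Now let $uv$ be an edge, and take a $k$-colouring of $G-uv$. Each of $u$ and $v$ misses some colour, and no colour is missed by both. If $uv$ were a cut edge, we could permute the colours in one component of $G-uv$ to make them miss a common colour.

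\smallskip
Suppose that $G$ is $k$-regular. Then $|V(G)|$ is even, as otherwise $V(G)$ violates $k$-feasibility. Hence each colour is missed by an even number of vertices. Only $u$ and $v$ can miss a colour, so they miss the same one, which is a contradiction.
\end{proof}

In particular, every vertex of a minimal obstruction has degree at least two. Proposition~\ref{prop:basic} allows us to make the following choices.

\begin{Not}
\label{not:setup}
Let $G$ be a minimal $k$-obstruction. We choose a vertex $y$ of degree less than $k$, an edge $f=xy$, and a $k$-colouring of $G-f$ with classes $M_0,M_1,\dots,M_{k-1}$. The vertex $x$ misses at least one colour, $y$ misses at least two, and they miss no colour in common. We number the colours so that $x$ misses $0$, and $y$ misses $1$ and $2$.
\end{Not}

This notation is in force for the rest of the section.

\subsection{Rooted blossoms}

Let $S$ be an odd set that contains $x$ and $y$. We write $m_i(S)$ for the number of edges of $M_i$ inside $S$, and we say that $S$ is {\it $i$-full} if $m_i(S)=(|S|-1)/2$. A {\it rooted blossom} is a $0$-full blossom that contains $x$ and $y$.

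\begin{prop}
\label{prop:full}
Let $S$ be an odd set that contains $x$ and $y$.
\begin{enumerate}[(i)]
\item There is a colour $i$ such that $S$ is not $i$-full.
\item If $S$ is $i$-full, where $i\in\{0,1,2\}$, then $M_i\cap\partial(S)=\emptyset$.
\end{enumerate}
\end{prop}
\begin{proof}
If $S$ were full for every colour then, counting $f$, we would have $e(S)=k(|S|-1)/2+1$. This proves {\it (i)}. In {\it (ii)}, just one vertex of $S$ is not matched inside $S$ by $M_i$, and it must be whichever of $x$ and $y$ misses colour~$i$.
\end{proof}

\begin{lem}
{\sc [The Union Lemma]}
\label{lem:union}
The union of two rooted blossoms $S$ and $T$ is a rooted blossom. If $S$ and $T$ are both $i$-full, then so is $S\cup T$.
\end{lem}
\begin{proof}
Each of $S-x$ and $T-x$ is perfectly matched by edges of $M_0$. The same is therefore true of $T-S$, of $S-T$ and of $(S\cap T)-x$. Hence $S\cap T$ and $S\cup T$ are odd and $0$-full.

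\smallskip
The graph $G[S\cup T]$ is $2$-connected, since $S$ and $T$ share the two vertices $x$ and $y$. For $v\in S$, a perfect matching of $G[S]-v$ and the edges of $M_0$ inside $T-S$ together form a perfect matching of $G[S\cup T]-v$. The case $v\in T$ is symmetric. Thus $S\cup T$ is a rooted blossom.

\smallskip
Finally, if $S$ and $T$ are $i$-full, then
\[
m_i(S\cup T)\ \ge\ m_i(S)+m_i(T)-m_i(S\cap T)\ \ge\ \frac{|S|+|T|-|S\cap T|-1}{2},
\]
and so $S\cup T$ is $i$-full.
\end{proof}

The simplest rooted blossoms come from chains. Let $i\in\{1,2\}$. The $(0,i)$-chain that starts at $x$ ends at $y$; otherwise, after interchanging its colours, both $x$ and $y$ would miss $i$. This chain begins with colour $i$ and ends with colour $0$, so it forms an odd cycle with $f$. We denote its vertex set by $C_i$. Together with Proposition~\ref{prop:full}{\it (ii)}, this gives the following.

\begin{prop}
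\label{prop:cycles}
For $i\in\{1,2\}$, the set $C_i$ is an $i$-full rooted blossom, and it is contained in every $i$-full rooted blossom. \qed
\end{prop}

We also need to know how the rank grows along nested blossoms. The next statement holds in any graph.

\begin{prop}
\label{prop:rank}
Let $S$ and $T$ be blossoms with $S\subsetneq T$. Let $p$ be the number of adjacent pairs that have one vertex in $S$ and the other in $T-S$. Then
\[
\rk(T)-\rk(S)\ \ge\ p/2\ \ge\ 1 .
\]
If the first inequality is an equality, then each vertex of $T-S$ has exactly two neighbours in $T$.
\end{prop}
\begin{proof}
Let $q$ be the number of adjacent pairs in $T-S$, and let $n(v)$ be the number of neighbours of $v$ in $T$. Then $\sum_{v\in T-S}n(v)=p+2q$, and so
\[
\rk(T)-\rk(S)=p+q-|T-S|=\frac p2+\sum_{v\in T-S}\frac{n(v)-2}{2}.
\]
As $G[T]$ is $2$-connected, $p\ge2$ and $n(v)\ge 2$ for each $v$.
\end{proof}

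\subsection{Deleting a colour class}

Because $y$ has degree less than $k$, every colour class other than $M_0$ covers all vertices of degree $k$. This gives us one rooted blossom for each of these $k-1$ colours.

\begin{lem}
{\sc [The Colour Deletion Lemma]}
\label{lem:deletion}
For each colour $i\ne0$, there is a rooted blossom $S_i$ that is $j$-full for every colour $j\ne i$.
\end{lem}
\begin{proof}
Let $v$ be a vertex of degree $k$ in $G$. Then $v\ne y$. If $v=x$ then $v$ misses only colour $0$, and otherwise it misses no colour. Hence $G-M_i$ has maximum degree at most $k-1$.

\smallskip
The graph $G-M_i$ is not $(k-1)$-colourable, since $G$ is not $k$-colourable. It is a proper subgraph of $G$, since $x$ and $y$ do not both miss $i$. By the minimality of $G$, it is not $(k-1)$-feasible. By Theorem~\ref{thm:PE}, it has a blossom $S_i$ that spans more than $(k-1)(|S_i|-1)/2$ of its edges. The set $S_i$ is also a blossom of $G$.

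\smallskip
The edges of $G-M_i$ are $f$ and the edges of the $k-1$ matchings $M_j$ with $j\ne i$. Each of these matchings has at most $(|S_i|-1)/2$ edges inside $S_i$. It follows that $f$ lies inside $S_i$, and that $S_i$ is $j$-full for every $j\ne i$.
\end{proof}

We fix such sets $S_1,\dots,S_{k-1}$. By Proposition~\ref{prop:full}{\it (i)}, the set $S_i$ is not $i$-full. By the Union Lemma, the union of any nonempty collection of them is a rooted blossom.

\begin{lem}
{\sc [The Ordering Lemma]}
\label{lem:ordering}
Any nonempty set $I$ of nonzero colours has an ordering $i_1,i_2,\dots,i_r$ such that
\[
S_{i_1}\ \subsetneq\ S_{i_1}\cup S_{i_2}\ \subsetneq\ \cdots\ \subsetneq\ S_{i_1}\cup S_{i_2}\cup\dots\cup S_{i_r}.
\]
\end{lem}
\begin{proof}
We use induction on $|I|$, and may suppose that $|I|\ge2$. Let $U:=\bigcup_{j\in I}S_j$, and for $i\in I$ let $U_i:=\bigcup_{j\in I-i}S_j$. By the Union Lemma, $U$ is full for each colour outside $I$, and $U_i$ is $i$-full. As $U$ is not full for every colour, there is some $i\in I$ with $U_i\ne U$. We order $I-i$ by induction, and place $i$ last.
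\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
As $\beta$ does not increase on passing to a subgraph, we may assume that $G$ is a minimal $k$-obstruction. The Ordering Lemma, applied to all the nonzero colours, gives a strictly increasing sequence of $k-1$ blossoms. The first has rank at least one. By Proposition~\ref{prop:rank}, the last has rank at least $k-1$. Thus $k\le\beta(G)+1$.
\end{proof}

\section{Colouring Graphs with at most Three Ears}
\label{sec:three}

We now turn to the Three Ear Theorem~(\ref{thm:main}). We first give two reductions that do not increase $\beta$. Next, we find four ears in any minimal $3$-obstruction that is simple and free of triangles. Finally, we use the sets $S_i$ to show that a smallest counterexample would be such a $3$-obstruction.

\subsection{Two reductions}

A blossom $S$ of a $k$-feasible graph is {\it tight} if $e(S)=k(|S|-1)/2$. We write $G/S$ for the graph obtained by shrinking $S$ to one vertex $s$ and deleting the resulting loops.

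\begin{lem}
{\sc [Shrinking a Tight Blossom]}
\label{lem:shrink}
Let $G$ be a minimal $k$-obstruction, and let $S\ne V(G)$ be a tight blossom. Then $G/S$ is a $k$-obstruction, and $\beta(G/S)\le\beta(G)$.
\end{lem}
\begin{proof}
The degree of $s$ is at most $k|S|-2e(S)=k$. Let $T$ be an odd set of vertices of $G/S$ that contains $s$, and let $T^+:=(T-s)\cup S$. The number of edges of $G/S$ inside $T$ is
\[
e(T^+)-e(S)\ \le\ k\,\frac{|T^+|-|S|}{2}\ =\ k\,\frac{|T|-1}{2}.
\]
Hence $G/S$ is $k$-feasible.

\smallskip
Suppose that $G/S$ has a $k$-colouring. By minimality, so does $G[S]$. Since $S$ is tight, each colour is missed by exactly one vertex in the colouring of $G[S]$. Each vertex of $S$ misses at least as many colours as it has edges in $\partial(S)$. We can therefore give distinct colours to the edges of $\partial(S)$, each edge receiving a colour that is missed by its end in $S$. These edges also have distinct colours in the colouring of $G/S$. After a permutation of colours, the two colourings agree on $\partial(S)$ and combine to give a $k$-colouring of $G$. This contradiction shows that $G/S$ is a $k$-obstruction.

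\smallskip
Now let $T$ be a blossom of $G/S$. We shall find a blossom of $G$ whose rank is at least $\rk(T)$. We may suppose that $s\in T$. If all edges of $G$ between $T-s$ and $S$ have the same end $u$ in $S$, then $(T-s)\cup\{u\}$ is such a blossom.

\smallskip
Otherwise, we claim that $T^+$ is one. If $v\in T-s$, then $G[T^+]-v$ is connected, because $(G/S)[T]-v$ and $G[S]$ are connected. If $v\in S$, then $G[S]-v$ and $G[T-s]$ are connected, and some edge joins them. Thus $G[T^+]$ is $2$-connected.

\smallskip
If $v\in S$, then both $G[S]-v$ and $G[T-s]$ have perfect matchings. If $v\in T-s$, then a perfect matching of $(G/S)[T]-v$ covers exactly one vertex $u$ of $S$, and it can be completed by a perfect matching of $G[S]-u$. Thus $G[T^+]$ is factor-critical. Counting adjacent pairs gives $\rk(T^+)\ge\rk(T)+\rk(S)$.
\end{proof}

\begin{lem}
{\sc [Removing Parallel Edges]}
\label{lem:parallel}
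Let $G$ be a minimal $3$-obstruction that has parallel edges but no triangle. Then there is a $3$-obstruction $G'$, with fewer vertices and fewer edges than $G$, such that $\beta(G')\le\beta(G)$.
\end{lem}
\begin{proof}
Let $u$ and $v$ be joined by two or more edges. An obstruction has more than two vertices. So, by Proposition~\ref{prop:basic}, exactly two edges join $u$ and $v$, and $\partial(\{u,v\})$ consists of two edges $uu'$ and $vv'$. As $G$ has no triangle, $u'\ne v'$. Let $G'$ be obtained from $G-\{u,v\}$ by adding a new edge $g=u'v'$.

\smallskip
A $3$-colouring of $G'$ would give one of $G$: assign the colour of $g$ to $uu'$ and $vv'$, and the other two colours to the parallel edges. Hence $G'$ is not $3$-colourable.

\smallskip
Let $T$ be an odd set of vertices of $G'$. Unless $T$ contains both $u'$ and $v'$, it induces the same graph in $G'$ as in $G$. Suppose that it contains both, and let $T^+:=T\cup\{u,v\}$. The number of edges of $G'$ inside $T$ is $e(T^+)-3\le 3(|T|-1)/2$. Thus $G'$ is $3$-feasible.

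\smallskip
Moreover, $G[T^+]$ has a spanning subgraph obtained from $G'[T]$ by replacing $g$ with a path of length three. This replacement preserves $2$-connectedness and factor-criticality. It adds two vertices and at least two adjacent pairs. So, if $T$ is a blossom of $G'$, then $T^+$ is a blossom of $G$ whose rank is no smaller.
\end{proof}

\subsection{The Four Ear Lemma}

Let $H$ be a subgraph, and let $L$ be a path with both ends in $H$. The edges of $L$ that are not in $H$ split uniquely into internally disjoint ears of $H$. We call these the {\it $H$-ears of $L$}. They can be added to $H$ one after another.

\begin{lem}
{\sc [The Four Ear Lemma]}
\label{lem:four}
If a minimal $3$-obstruction $G$ is simple and has no triangle, then $\beta(G)\ge4$.
\end{lem}
\begin{proof}
Suppose that $\beta(G)\le3$. By Proposition~\ref{prop:basic}, $G$ has a vertex $y$ of degree two. Let $x$ and $w$ be its neighbours.

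\smallskip
Consider any $3$-colouring of $G-y$. Each of $x$ and $w$ misses a colour, and we cannot choose two different missed colours for the edges $xy$ and $wy$. Hence each of them misses exactly one colour, and it is the same colour $a$. For $b\ne a$, the $(a,b)$-chain that starts at $x$ ends at $w$; otherwise, after interchanging its colours, $x$ and $w$ would miss different colours. This chain begins and ends with colour $b$, so it has odd length.

\smallskip
Fix a colouring $\varphi$ of $G-y$, with colours $0,1,2$, in which $x$ and $w$ miss $0$. Let $P$ be the $(0,1)$-chain and $Q$ the $(0,2)$-chain from $x$ to $w$. Let $C$ be the odd cycle formed by $P$ and the two edges at $y$. Since $P$ is a chain,
\begin{equation}
\label{eq:closed}
\text{every edge of $\varphi$-colour $0$ or $1$ with an end on $P$ belongs to $P$.}
\end{equation}

\begin{Claim}
\label{claim:ear}
Suppose that some vertex of $P$ is not on $Q$. Then $P$ and $Q$ are internally disjoint. Furthermore, $C$ has an odd ear $R$ in $G-y$ that is disjoint from $Q$, and whose edges all have $\varphi$-colour $1$ or $2$.
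\end{Claim}
\begin{proof}
Let $\psi$ be obtained from $\varphi$ by interchanging the colours $0$ and $2$ on $Q$. Under $\psi$, both $x$ and $w$ miss colour $2$. Let $L$ be the $(1,2)$-chain of $\psi$ from $x$ to $w$. We count the ears obtained by adding first $L$, and then $Q$, to the cycle $C$.

\smallskip
Let $g$ be an edge of $L$ that is not in $P$ but has an end $v$ on $P$. By (\ref{eq:closed}), $\varphi(g)=2$. If $v$ were on $Q$, then $g$ would belong to $Q$ and have $\psi$-colour $0$, which is impossible on $L$. So $v$ is not on $Q$, and $\psi(g)=2$. Thus every $C$-ear of $L$ begins and ends with $\psi$-colour $2$. It is therefore odd, and neither of its ends is on $Q$.

\smallskip
Let $s$ be the number of $C$-ears of $L$. A vertex of $P$ that is not on $Q$ is an internal vertex of $P$, and its edge of $\varphi$-colour $0$ still has colour $0$ under $\psi$. Hence $L\ne P$, and so $s\ge1$. Let $Z:=C\cup L$.

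\smallskip
The edges of $Q$ have $\psi$-colours $0,2,0,\dots,2,0$, in this order. Those of $\psi$-colour $0$ are not in $L$. They have $\varphi$-colour $2$, so they are not in $P$ either. Now let $v$ be an internal vertex of $Q$ that lies in $Z$, and let $g$ be the edge of $Q$ at $v$ with $\psi(g)=2$. If $v$ is on $L$, then $g$ belongs to the chain $L$. If $v$ is on $P$, then $g$ belongs to $P$ by (\ref{eq:closed}), since $\varphi(g)=0$. In both cases $g$ is in $Z$.

\smallskip
Let $t$ be the number of edges of $Q$ that are in $Z$. By the preceding paragraph, the $Z$-ears of $Q$ are precisely the $t+1$ paths that remain when these edges are deleted from $Q$. Each begins and ends with $\psi$-colour $0$, so each is odd. Proposition~\ref{prop:ears} now gives
\[
1+s+(t+1)\ \le\ \beta(G)\ \le\ 3 .
\]
Hence $s=1$ and $t=0$. As $t=0$, no internal vertex of $Q$ lies in $Z$. In particular, $P$ and $Q$ are internally disjoint, and the unique $C$-ear $R$ of $L$ is disjoint from $Q$. The colourings $\varphi$ and $\psi$ agree on $R$, so its edges have $\varphi$-colours $1$ and $2$.
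\end{proof}

Suppose first that $V(P)=V(Q)$, and let $S:=V(C)$. Then every vertex of $S-y$ has degree three in $G[S]$, and $y$ has degree two. So $2e(S)=3(|S|-1)+2$, contrary to $3$-feasibility. After interchanging the names of colours $1$ and $2$ if necessary, we may thus assume that some vertex of $P$ is not on $Q$. By Claim~\ref{claim:ear}, the paths $P$ and $Q$ are internally disjoint. Let $R$ be the ear given by that claim.

\smallskip
Since $G$ has no triangle, $Q$ has an internal vertex, and this vertex is not on $P$. So the claim also applies with the roles of colours $1$ and $2$ reversed. It gives an odd path $R'$ in $G-y$ that is disjoint from $P$, meets $Q$ precisely in its two ends, and has only edges of $\varphi$-colours $1$ and $2$, none of them in $Q$.

\smallskip
Let $K$ be the subgraph formed by the edges of $\varphi$-colours $1$ and $2$ that are in neither $P$ nor $Q$. Its maximum degree is at most two. The ends of $R$ are internal vertices of $P$, so they have degree one in $K$. Hence $R$ is a component of $K$, and for the same reason so is $R'$. These components are different, because $R'$ meets $Q$ and $R$ does not. Therefore $R$ and $R'$ are disjoint.

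\smallskip
We may now add to the odd cycle $C$ the three odd ears $Q$, $R$ and $R'$, in this order. By Proposition~\ref{prop:ears}, $\beta(G)\ge4$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that there is an obstruction with $\beta\le3$. Among all of these, choose $G$ with $|V(G)|+|E(G)|$ as small as possible, and let $k$ be such that $G$ is a $k$-obstruction. Then $G$ is minimal and $k\ge3$. By Lemma~\ref{lem:shrink},
\begin{equation}
\label{eq:notight}
\text{no blossom of $G$ other than $V(G)$ is tight.}
\end{equation}

\bigskip
\noindent
\underline{Case 1}: $k=3$.

\medskip
\noindent
The vertex set of a triangle would be a tight blossom. By (\ref{eq:notight}), $G$ would then have just three edges, and would be $3$-colourable. So $G$ has no triangle. By Lemma~\ref{lem:parallel} and the choice of $G$, it is simple. The Four Ear Lemma~(\ref{lem:four}) now gives $\beta(G)\ge4$, which is a contradiction.

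\bigskip
\noindent
\underline{Case 2}: $k\ge4$.

\medskip
\noindent
We use Notation~\ref{not:setup}, the sets $C_1$ and $C_2$ of Proposition~\ref{prop:cycles}, and the sets $S_1$, $S_2$ and $S_3$ of the Colour Deletion Lemma~(\ref{lem:deletion}). By Proposition~\ref{prop:cycles},
\begin{equation}
\label{eq:contain}
C_2\subseteq S_1,\qquad C_1\subseteq S_2,\qquad C_1\cup C_2\subseteq S_3 .
\end{equation}
We first deduce from (\ref{eq:notight}) that, if one of the sets $S_i$ contains another, then their ranks differ by at least two.

\begin{Claim}
\label{claim:jump}
Suppose that $S_i\subseteq S_j$, where $i\ne j$. Then $\rk(S_j)\ge\rk(S_i)+2$. If equality holds, then:
\begin{enumerate}[(i)]
\item each vertex of $S_j-S_i$ has exactly two neighbours in $S_j$, and
\item any two adjacent vertices $u\in S_i$ and $v\in S_j-S_i$ are joined by an edge of $M_i$.
\end{enumerate}
\end{Claim}
\begin{proof}
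The set $S_j$ is $i$-full and $S_i$ is not. So $S_i$ is a proper subset of $S_j$, and by (\ref{eq:notight}) it is not tight. Let $h:=(|S_i|-1)/2$. As $S_i$ is full for every colour other than $i$,
\[
1+(k-1)h+m_i(S_i)\ =\ e(S_i)\ \le\ kh-1 .
\]
Thus $m_i(S_i)\le h-2$, and at least five vertices of $S_i$ are not matched inside $S_i$ by $M_i$. All but at most one of them are matched inside $S_j$. Hence at least four edges of the matching $M_i$ join $S_i$ to $S_j-S_i$.

\smallskip
The number $p$ in Proposition~\ref{prop:rank} is therefore at least four, and the inequality follows. If equality holds then $p=4$, which gives {\it (ii)}, and the last assertion of that proposition gives {\it (i)}.
\end{proof}

\begin{Claim}
\label{claim:shape}
The blossoms $S_1$ and $S_2$ have rank one, $S_3$ has rank three, and $S_1\cup S_2\subsetneq S_3$.
\end{Claim}
\begin{proof}
By the Ordering Lemma~(\ref{lem:ordering}), we may list $S_1,S_2,S_3$ as $A,B,D$ so that
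\[
A\ \subsetneq\ A\cup B\ \subsetneq\ A\cup B\cup D .
\]
Since $\beta(G)\le3$, Proposition~\ref{prop:rank} shows that these three blossoms have ranks one, two and three, respectively. If $A\subseteq B$, then $B$ has rank two, contrary to Claim~\ref{claim:jump}. So $B$ is a proper subset of $A\cup B$, and $\rk(B)=1$.

\smallskip
By Proposition~\ref{prop:rank}, a blossom of rank one contains no other blossom. It follows from (\ref{eq:contain}) that each of $A$ and $B$ equals $C_1$ or $C_2$. They are distinct, so $A\cup B=C_1\cup C_2\subseteq S_3$. Hence $S_3$ has rank at least two, and it must be $D$. Thus $S_3=A\cup B\cup D$, and the claim follows.
\end{proof}

By Claim~\ref{claim:shape}, equality holds in Claim~\ref{claim:jump} for $j=3$, both when $i=1$ and when $i=2$. As $G[S_3]$ is connected, there are adjacent vertices $u\in S_1\cup S_2$ and $v\in S_3-(S_1\cup S_2)$. The vertex $u$ has at least two neighbours in $S_1\cup S_2$, and hence at least three in $S_3$. By Claim~\ref{claim:jump}{\it (i)}, it lies in both $S_1$ and $S_2$.

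\smallskip
Since $u\in S_1$ and $v\in S_3-S_1$, Claim~\ref{claim:jump}{\it (ii)} provides an edge of $M_1$ that joins $u$ and $v$. Since $u\in S_2$ and $v\notin S_2$, this edge is in $\partial(S_2)$. But $S_2$ is $1$-full, and so Proposition~\ref{prop:full}{\it (ii)} is contradicted.

\smallskip
Both cases are impossible, and Theorem~\ref{thm:main} is proved. \qed

\section{Computing the Number of Ears}
\label{sec:hard}

We prove Theorem~\ref{thm:hard} by expressing the length of a longest path between two given vertices in terms of $\beta$.

\smallskip
Let $F$ be a connected simple graph, and let $a$ and $b$ be two distinct vertices of $F$. For each edge $g$ of $F$, name its ends $u$ and $v$ in either order. Replace $g$ with three new vertices $m_g,p_g,q_g$ and the two paths $u\,m_g\,v$ and $u\,p_g\,q_g\,m_g$. After doing so for every edge, add an edge $ab$, and call the resulting simple graph $G$. The graph $G-ab$ is bipartite, with colour classes
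\[
X:=V(F)\cup\{q_g:g\in E(F)\}\qquad\text{and}\qquad Y:=\{m_g,p_g:g\in E(F)\}.
\]

\begin{prop}
\label{prop:path}
If $\ell$ is the length of a longest path from $a$ to $b$ in $F$, then $\beta(G)=\ell+1$.
\end{prop}
\begin{proof}
A path of length $\ell$ from $a$ to $b$ gives a cycle of length $2\ell+1$ in $G$, through the edge $ab$ and the corresponding vertices $m_g$. Each edge $g$ of the path contributes a further odd ear, through $p_g$ and $q_g$. By Proposition~\ref{prop:ears}, $\beta(G)\ge\ell+1$.

\smallskip
Conversely, let $S$ be a blossom of $G$. As $G[S]$ is not bipartite, $a,b\in S$. The graph $G[S]-a$ is bipartite and has a perfect matching, so
\begin{equation}
\label{eq:balance}
|S\cap X|=|S\cap Y|+1 .
\end{equation}
Since $G[S]$ has minimum degree at least two, $S$ contains either both of $p_g$ and $q_g$ or neither, and if it contains them then it contains $m_g$.

\smallskip
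If $m_g\in S$, then both ends of $g$ are in $S$. Otherwise, the vertices of $S\cap\{m_g,p_g,q_g\}$ would together have at most one neighbour in the rest of $S$. This is impossible, as $G[S]$ is $2$-connected and contains both $a$ and $b$.

\smallskip
Let $F_S$ be the subgraph of $F$ with vertex set $S\cap V(F)$ and edge set $\{g:m_g\in S\}$. It is connected, because $G[S]-ab$ is connected. By (\ref{eq:balance}), it has one more vertex than it has edges. So it is a tree. If it had a leaf other than $a$ and $b$, then the neighbour of that leaf in $F_S$ would be a cut vertex of $G[S]$. Hence $F_S$ is a path from $a$ to $b$, and
\[
\rk(S)\ =\ 1+|\{g:p_g\in S\}|\ \le\ 1+|E(F_S)|\ \le\ 1+\ell . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
One can check in polynomial time that a given set is a blossom of rank at least $t$, so the problem is in NP. Deciding whether a connected graph $F$ has a Hamilton path between two given vertices $a$ and $b$ is NP-complete \cite{gajo79}. By Proposition~\ref{prop:path}, such a path exists if and only if $\beta(G)\ge|V(F)|$.
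\end{proof}

\end{document}
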